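\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Bd}{\operatorname{bd}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Bellamy's problems for Hausdorff continua]
      {Bellamy's problems on the set function $T$\\ for Hausdorff continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Bellamy's questions on the continuity of Jones's set function~$T$
for all Hausdorff continua. If $T$ is continuous then it is additive, and the
sets $T(\{x\})$ form a continuous decomposition whose quotient is locally
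connected. This was known for metrizable continua.
\end{abstract}

\maketitle

\section*{Introduction}

The set function $T$, which goes back to Jones~\cite{Jones}, assigns to a
subset~$A$ of a continuum the set of points all of whose connected closed
neighbourhoods meet~$A$. In~\cite{Bellamy} Bellamy studied the Hausdorff
continua for which $T$ is continuous as a map of the hyperspace to itself.
These include the locally connected continua, where $T$ is the identity, the
indecomposable ones, where it is constant, and the circle of pseudo-arcs.
He raised the following questions about a continuum~$X$ in this class; see
\cite{Bellamy} and the problem list~\cite{Lewis}.
\begin{itemize}
\item Is $T(A\cup B)=T(A)\cup T(B)$ for all closed sets $A$ and~$B$?
\item Do the sets $T(\{x\})$ form a continuous decomposition of~$X$ with a
      locally connected quotient?
\item If $X$ is decomposable, does every $T(\{x\})$ have empty interior?
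\end{itemize}
Camargo and Uzc\'ategui~\cite{CU} gave positive answers for metrizable
continua. The monograph~\cite{Macias} is a general account of the subject.
As far as we know, the questions have remained open in the generality in which
Bellamy posed them. We show that all three have a positive answer.

\begin{maintheorem}
The function $T$ of a Hausdorff continuum $X$ is continuous if and only if
there is a monotone open map $\pi$ from~$X$ onto a locally connected continuum
such that $T(A)=\pi^{-1}[\pi[A]]$ for all closed $A\subseteq X$.
\end{maintheorem}

The proof takes one fact from the metric theory as an input, namely
Theorem~\ref{thm.CU} below. To apply it we pass to the metrizable quotient
of~$X$ determined by a countable elementary submodel, a construction found
in~\cite{Bandlow} and used in~\cite{BHHS} to transfer chainability and span
zero. The new step is the calculation of the function~$T$ of that quotient.
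It shows that $T$ is continuous for the quotient precisely when it is
continuous for~$X$, and that in this case the quotient map commutes with~$T$.

In Section~\ref{sec.prelim} we collect what we need about $T$ and about the
quotient. Section~\ref{sec.quotient} compares the two set functions, and
Section~\ref{sec.structure} derives the theorem and the answers to the three
questions. We close in Section~\ref{sec.questions} with an example and two
questions.

\section{Preliminaries}
\label{sec.prelim}

\subsection{The set function}

Throughout, a \emph{continuum} is a non-empty compact connected Hausdorff space
and maps between spaces are continuous. Let $X$ be a continuum. For
$A\subseteq X$ put
$$
T(A)=X\setminus\bigcup\{\Int C: C\text{ is a subcontinuum of $X$ and }
      C\cap A=\emptyset\}.
$$
The set $T(A)$ is closed and contains~$A$, the function $T$ preserves
inclusion, and $T(\emptyset)=\emptyset$. We abbreviate $T(\{x\})$ and
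$T(\{x,y\})$ to $T(x)$ and $T(x,y)$, and we write $T_X$ when the space has to
be named.

Two observations will be used repeatedly. First, if a closed set $E$ misses~$A$
and has finitely many components then $\Int E$ misses $T(A)$, because each
point of $\Int E$ is interior to its component. Second, $T$ is upper
semicontinuous in the following sense:
\begin{quote}
if $A$ is closed and $O$ is an open set containing $T(A)$, then there is an
open $U\supseteq A$ such that $T(B)\subseteq O$ for all $B\subseteq U$.
\end{quote}
Indeed, $X\setminus O$ is covered by the interiors of finitely many continua
that miss~$A$, and the complement of the union of these continua serves as~$U$.

The following lemma is a standard tool; compare \cite{DSS} and~\cite{Macias}.

\begin{lemma}\label{lem.split}
If $A$ is closed and $T(A)$ is the union of disjoint closed sets $P$ and~$Q$,
then $T(A\cap P)=P$.
\end{lemma}

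\begin{proof}
We may assume that $P$ and $Q$ are non-empty. Take an open $U\supseteq P$ whose
closure misses~$Q$. As $\Bd U$ misses $T(A)$, it is contained in a finite
union~$E$ of continua that miss~$A$.

Every component of $X\setminus U$ meets $\Bd U$, so $(X\setminus U)\cup E$ has
finitely many components. This set is a neighbourhood of~$Q$ and misses
$A\cap P$. Hence $T(A\cap P)\subseteq T(A)\setminus Q=P$.

Suppose that some $x\in P$ is interior to a continuum $C$ that misses
$A\cap P$. Either $C\subseteq U$, or every component of $C\cap\cl U$ meets
$\Bd U$. In both cases $(C\cap\cl U)\cup E$ has finitely many components. It is
a neighbourhood of~$x$, and it misses~$A$ because $A\cap\cl U=A\cap P$. This
contradicts $x\in T(A)$.
\end{proof}

In particular every non-empty relatively clopen subset of $T(A)$ meets~$A$.
Thus $T(A)$ is connected whenever $A$ lies in a connected subset of~$T(A)$; for
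example, $T(x)$ is always a continuum. It also follows that $T(x,y)$ is either
connected or the disjoint union of $T(x)$ and~$T(y)$.

\subsection{Continuity}

By $2^X$ we denote the space of non-empty closed subsets of~$X$ with the
Vietoris topology. It is compact Hausdorff and the finite sets are dense in it.
We say that $T$ is \emph{continuous} if its restriction $2^X\to2^X$ is.

\begin{lemma}[Bellamy~\cite{Bellamy}]\label{lem.idem}
Assume that $T$ is continuous. Then $T(X\setminus\Int C)=X\setminus\Int C$ for
every subcontinuum~$C$, and $T(T(A))=T(A)$ for every closed set~$A$.
\end{lemma}

\begin{proof}
Let $F=X\setminus\Int C=\cl(X\setminus C)$; we may assume $F\neq\emptyset$. In
$2^X$ the set $F$ is in the closure of the family of finite subsets
of~$X\setminus C$. Each such finite set $B$ has $T(B)\subseteq F$, so
$T(F)\subseteq F$ by continuity.

If $x\notin T(A)$, choose $C$ with $x\in\Int C$ and $C\cap A=\emptyset$. Then
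$T(A)\subseteq F$, whence $T(T(A))\subseteq F$ and $x\notin T(T(A))$.
\end{proof}

So, when $T$ is continuous, each point of $\Int C$ is interior to a continuum
contained in~$\Int C$, and each point outside $T(A)$ is interior to a continuum
that misses~$T(A)$.

Here is the result that we quote from the metric theory.

\begin{theorem}[Camargo and Uzc\'ategui~\cite{CU}]\label{thm.CU}
If $X$ is a metrizable continuum for which $T$ is continuous, then
$\{T(x):x\in X\}$ is a partition of~$X$.
\end{theorem}

\subsection{A metrizable quotient}
\label{subsec.quotient}

Let $\theta$ be a regular cardinal so large that $X$, $2^X$, $C(X,[0,1])$ and
their power sets lie in~$H(\theta)$. Let $M$ be a countable elementary submodel
of~$H(\theta)$ that has $X$ and its topology as elements; see~\cite{Kunen} for
background. By the L\"owenheim--Skolem theorem we may require $M$ to contain
any prescribed countable set of points of~$X$. Objects definable from elements
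of~$M$, such as $2^X$ and~$T_X$, belong to~$M$, and a finite set belongs to~$M$
if and only if it is a subset of~$M$.

Put $\calF=M\cap C(X,[0,1])$, let $q:X\to[0,1]^{\calF}$ be the diagonal
of~$\calF$, and let $Y=q[X]$. Then $Y$ is a metrizable continuum. For
$f\in C(X,[0,1])$ and $A\in2^X$ we write $\hat f(A)=\max f[A]$. The functions
$\hat f$ are continuous on~$2^X$, and they separate its points.

\begin{lemma}\label{lem.q}
\leavevmode
\begin{enumerate}
\item If $F,G\in M$ are disjoint closed subsets of~$X$, then
      $q[F]\cap q[G]=\emptyset$.
\item If $B\subseteq V\subseteq Y$, with $B$ closed and $V$ open, then $B$ has
      a closed neighbourhood $H\subseteq V$ with $q^{-1}[H]\in M$.
\item For $A,A'\in2^X$ we have $q[A]=q[A']$ if and only if
      $\hat f(A)=\hat f(A')$ for all $f\in\calF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), elementarity provides a Urysohn function for $F$ and~$G$ in~$\calF$.

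For (2), use compactness to take for $H$ a finite union of sets of the form
$\{y\in Y: r_i\le y_{f_i}\le s_i\text{ for }i<n\}$, with $f_i\in\calF$ and
$r_i,s_i$ rational. The preimage of~$H$ is definable from finitely many
elements of~$M$.

In (3) the forward implication holds because each $f\in\calF$ factors
through~$q$. For the other one, suppose $y\in q[A]\setminus q[A']$. By~(2),
$q^{-1}(y)$ and $A'$ lie in disjoint closed sets that belong to~$M$. A Urysohn
function $f\in\calF$ for these sets has $\hat f(A)=1$ and $\hat f(A')=0$.
\end{proof}

By (3), the functions $\hat f$ with $f\in\calF$ induce continuous functions
on~$2^Y$ that separate points. Since $2^Y$ is compact, they generate its
topology.

\section{The set function of the quotient}
\label{sec.quotient}

In the first two subsections $X$ is an arbitrary continuum, and $M$, $\calF$,
$Y$ and~$q$ are as in Subsection~\ref{subsec.quotient}.

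\subsection{A formula for $T_Y$}

We have no reason to expect $q$ to be monotone, so the preimage of a
continuum in~$Y$ need not be connected. Elementarity gives us a substitute: the
preimage of a small neighbourhood of an interior point lies in a single
component of a slightly larger set.

\begin{proposition}\label{prop.formula}
For every closed $B\subseteq Y$ we have
$T_Y(B)=q\bigl[T_X(q^{-1}[B])\bigr]$.
\end{proposition}

\begin{proof}
Suppose that the fibre $q^{-1}(y)$ misses $T_X(q^{-1}[B])$. It is then covered
by the interiors of finitely many continua, each of which meets the fibre and
misses~$q^{-1}[B]$. The images of these continua all contain~$y$, so their
union is a continuum. This continuum misses~$B$, and it is a neighbourhood
of~$y$ because $q$ is a closed surjection. Thus $y\notin T_Y(B)$.

Conversely, let $K$ be a subcontinuum of~$Y$ with $y\in\Int K$ and
$K\cap B=\emptyset$. Lemma~\ref{lem.q}(2) yields a closed neighbourhood $N$
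of~$y$ and a closed set $H$ such that
$$
N\subseteq K\subseteq H\subseteq Y\setminus B
$$
and such that $N'=q^{-1}[N]$ and $H'=q^{-1}[H]$ belong to~$M$.

We claim that $N'$ lies in one component of~$H'$. If not, then $H'$, being
compact, is the union of two disjoint closed sets that both meet~$N'$. By
elementarity there are two such sets in~$M$. By Lemma~\ref{lem.q}(1) their
images are disjoint. These images are closed, cover~$K$, and both meet~$K$,
which is impossible.

The component of~$H'$ that contains~$N'$ is a continuum that misses $q^{-1}[B]$
and has $q^{-1}(y)$ in its interior. Therefore
$y\notin q\bigl[T_X(q^{-1}[B])\bigr]$.
\end{proof}

\subsection{Continuity}

Proposition~\ref{prop.formula} speaks only of sets that are unions of fibres.
When $T_X$ is continuous this restriction disappears.

\begin{proposition}\label{prop.down}
If $T_X$ is continuous, then
$$
q\bigl[T_X(A)\bigr]=T_Y\bigl(q[A]\bigr)\qquad\text{for all }A\in2^X,
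$$
and $T_Y$ is continuous.
\end{proposition}

\begin{proof}
Fix $f\in\calF$ and $n\ge1$, and consider
$$
S=\Bigl\{\langle A,A'\rangle\in2^X\times2^X:
   \bigl|\hat f(T_X(A))-\hat f(T_X(A'))\bigr|\ge\tfrac1n\Bigr\}.
$$
This set is compact and misses the diagonal. It is therefore covered by
finitely many of the open sets
$\{\langle A,A'\rangle:\hat g(A)\neq\hat g(A')\}$ with $g\in C(X,[0,1])$. Since
$S\in M$, there is a finite set of such functions~$g$ that belongs to~$M$, and
this set is contained in~$\calF$. By Lemma~\ref{lem.q}(3), no pair with
$q[A]=q[A']$ belongs to~$S$.

As $f$ and $n$ were arbitrary, a second application of Lemma~\ref{lem.q}(3)
shows that $q[A]=q[A']$ implies $q[T_X(A)]=q[T_X(A')]$. Taking
$A'=q^{-1}[q[A]]$ and using Proposition~\ref{prop.formula}, we obtain the
displayed identity.

The map $A\mapsto q[A]$ from $2^X$ onto $2^Y$ is a quotient map, both spaces
being compact Hausdorff. By the identity, its composition with $T_Y$ is
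continuous. Hence $T_Y$ is continuous.
\end{proof}

The converse is not needed for Bellamy's questions, but it shows that a single
quotient decides whether $T_X$ is continuous.

\begin{proposition}\label{prop.up}
If $T_Y$ is continuous, then so is $T_X$.
\end{proposition}

\begin{proof}
We first check that the identity of Proposition~\ref{prop.down} holds for every
$A\in2^X\cap M$, with no assumption on~$T_X$. The inclusion
$q[T_X(A)]\subseteq T_Y(q[A])$ follows from Proposition~\ref{prop.formula}.
Let $y\notin q[T_X(A)]$, and take a closed set $N'\in M$ that contains
$q^{-1}(y)$ and misses~$T_X(A)$. By upper semicontinuity and elementarity there
is an open $U\in M$ containing~$A$ such that $T_X(B)\cap N'=\emptyset$ for all
$B\subseteq U$. Lemma~\ref{lem.q}(1), applied to $A$ and $X\setminus U$, gives
$q^{-1}[q[A]]\subseteq U$. Now Proposition~\ref{prop.formula} shows that
$y\notin T_Y(q[A])$.

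Assume that $T_X$ is not continuous, so that it is not lower semicontinuous.
Then there are $A\in2^X$, an open set~$V$ and a point $x\in V\cap T_X(A)$ such
that $A$ is in the closure of
$$
\calA=\{B\in2^X:T_X(B)\cap V=\emptyset\}.
$$
We choose $A$, $V$ and $x$ in~$M$. Given a finite $E\subseteq\calF$ and
$n\ge1$, elementarity provides $B\in\calA\cap M$ with
$|\hat g(A)-\hat g(B)|<\frac1n$ for all $g\in E$. So $q[A]$ is in the closure of
$\{q[B]:B\in\calA\cap M\}$.

For each of these sets, $T_Y(q[B])=q[T_X(B)]$ is contained in the closed set
$q[X\setminus V]$. However, $T_Y(q[A])$ contains $q(x)$, which lies outside
$q[X\setminus V]$ by Lemma~\ref{lem.q}(1). Thus $T_Y$ is not continuous.
\end{proof}

\subsection{The partition}

We can now remove the metrizability assumption from Theorem~\ref{thm.CU}.

\begin{theorem}\label{thm.partition}
If $X$ is a continuum for which $T$ is continuous, then $\{T(x):x\in X\}$ is a
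partition of~$X$.
\end{theorem}

\begin{proof}
Let $x\in X$ and $y\in T_X(x)$, and choose the submodel $M$ so that $x,y\in M$.
By Proposition~\ref{prop.down} the function $T_Y$ is continuous and
$q(y)\in T_Y(q(x))$. Theorem~\ref{thm.CU} applies to~$Y$ and gives
$$
q(x)\in T_Y(q(y))=q[T_X(y)].
$$
The closed sets $\{x\}$ and $T_X(y)$ belong to~$M$ and their images meet, so
$x\in T_X(y)$ by Lemma~\ref{lem.q}(1). Lemma~\ref{lem.idem} now yields
$T_X(x)=T_X(y)$. Consequently two sets of the form $T_X(x)$ coincide as soon as
they have a point in common.
\end{proof}

\section{The decomposition}
\label{sec.structure}

It remains to go from the partition to the full theorem. Implications of this
kind go back to Bellamy~\cite{Bellamy}, and for metrizable continua the outcome
is in~\cite{CU}. We give a complete argument, which makes no use of a metric.

Until Subsection~\ref{subsec.answers} we assume that $T$ is continuous for~$X$.
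We call the sets $T(x)$ \emph{classes}. By Lemma~\ref{lem.idem}, if $A$ and $B$
are closed then $T(A)$ is a union of classes and $T(T(A)\cup B)=T(A\cup B)$.

\subsection{Two points}

Let $A\in2^X$. We call a point $z\in X\setminus T(A)$ \emph{free over}~$A$ if
$T(A\cup\{z\})=T(A)\cup T(z)$.

\begin{lemma}\label{lem.free}
The points that are free over~$A$ form a clopen subset of $X\setminus T(A)$.
\end{lemma}

\begin{proof}
Both sides of the defining equation depend continuously on~$z$, so the set is
closed in $X\setminus T(A)$.

Let $z$ be free. As $T(A)$ is a union of classes it misses~$T(z)$, so there are
disjoint open sets $O_1\supseteq T(A)$ and $O_2\supseteq T(z)$. For all $z'$
near~$z$ we have $z'\in O_2$ and $T(A\cup\{z'\})\subseteq O_1\cup O_2$. By
Lemma~\ref{lem.split}, the parts of $T(A\cup\{z'\})$ in $O_1$ and $O_2$ are
$T(A)$ and $T(z')$ respectively. So $z'$ is free.
\end{proof}

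Say that $x$ and $y$ are \emph{linked} if they lie in different classes and
$T(x,y)$ is connected. This relation is symmetric. By the remark after
Lemma~\ref{lem.split}, the points linked to~$x$ are exactly the points of
$X\setminus T(x)$ that are not free over~$\{x\}$. They therefore form a clopen
subset of $X\setminus T(x)$.

\begin{lemma}\label{lem.linked}
Assume that $x$ and $y$ are linked. Then
\begin{enumerate}
\item every point of $T(x,y)\setminus T(x)$ is linked to~$x$; and
\item every open set $O\supseteq T(x)$ contains a continuum that has $x$ in its
      interior.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $z\in T(x,y)\setminus T(x)$. By Lemma~\ref{lem.idem} there is a
continuum $K\subseteq X\setminus T(x)$ with $z\in\Int K$. It must meet
$\{x,y\}$, so it contains~$y$. Since $K$ is connected, all of its points are
linked to~$x$.

For (2) we may assume that $y\notin O$. The set
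$O'=\{z\in X:T(x,z)\subseteq O\}$ is open and contains~$T(x)$. Because $T(x)$
is a proper closed subset of the continuum $T(x,y)$, there is a point $z\in O'$
in $T(x,y)\setminus T(x)$. By (1), Lemma~\ref{lem.free} and upper
semicontinuity, $z$ has a closed neighbourhood~$N$, consisting of points linked
to~$x$, such that
$$
C=T(\{x\}\cup N)\subseteq O.
$$
The set $\bigcup\{T(x,z'):z'\in N\}$ is connected and lies between
$\{x\}\cup N$ and~$C$. Hence $C$ is a continuum, and $z\in\Int C$. By
Lemma~\ref{lem.idem}, $z$ is interior to a continuum contained in~$\Int C$. That
continuum meets $\{x,y\}$ and does not contain~$y$. Thus $x\in\Int C$.
\end{proof}

\begin{proposition}\label{prop.pairs}
For all $x,y\in X$ we have $T(x,y)=T(x)\cup T(y)$.
\end{proposition}

\begin{proof}
If $x$ and $y$ are in the same class this follows from Lemma~\ref{lem.idem}.
So we only have to show that no two points are linked. Suppose that $x$ and $y$
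are. The continuum $T(x,y)$ then contains a point $z$ outside the disjoint
closed sets $T(x)$ and~$T(y)$. By Lemma~\ref{lem.linked}(1) the points $z$ and
$x$ are linked. The class of~$z$ contains neither $x$ nor~$y$, so we may apply
Lemma~\ref{lem.linked}(2) to~$z$ and the open set $X\setminus\{x,y\}$. We find a
continuum that has $z$ in its interior and misses $\{x,y\}$, contrary to
$z\in T(x,y)$.
\end{proof}

\subsection{Closed sets}

The case of two points implies the general one, because $X$ is connected.

\begin{proposition}\label{prop.additive}
For every $A\in2^X$ we have $T(A)=\bigcup\{T(a):a\in A\}$.
\end{proposition}

\begin{proof}
Both sides are continuous functions of~$A$, so it suffices to treat finite
sets. We use induction on their size. Let $A$ be a non-empty finite set for
which the equation holds. Adding a point of $T(A)$ to~$A$ changes neither side,
so we must show that every point of $X\setminus T(A)$ is free over~$A$.

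Suppose that the set $S$ of points of $X\setminus T(A)$ that are not free is
non-empty. By Lemma~\ref{lem.free} it is open in~$X$ and closed in
$X\setminus T(A)$. As $X$ is connected, there is a point $a\in T(A)\cap\cl S$.
The set $T(A)$ consists of finitely many classes, so we can take disjoint open
sets $O_1\supseteq T(a)$ and $O_2\supseteq T(A)\setminus T(a)$. Since
$T(A\cup\{a\})=T(A)$, there is $z\in S\cap O_1$ such that
$T(A\cup\{z\})\subseteq O_1\cup O_2$.

We apply Lemma~\ref{lem.split}. The part of $T(A\cup\{z\})$ in~$O_2$ is
$T(A\cap O_2)$, which is contained in~$T(A)$. The part in~$O_1$ is
$$
T\bigl((A\cap O_1)\cup\{z\}\bigr)\subseteq T\bigl(T(a)\cup\{z\}\bigr)
   =T(a,z)=T(a)\cup T(z),
$$
by Proposition~\ref{prop.pairs}. So $z$ is free over~$A$, a contradiction.
\end{proof}

\subsection{The answers}
\label{subsec.answers}

We state the main theorem with an additional equivalent condition that does not
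mention~$T$.

\begin{theorem}\label{thm.main}
For a continuum $X$ the following are equivalent.
\begin{enumerate}
\item The function $T$ is continuous.
\item There is a monotone open map $\pi$ from $X$ onto a locally connected
      continuum~$Z$ such that $T(A)=\pi^{-1}[\pi[A]]$ for all closed
      $A\subseteq X$.
\item There is a monotone open map $\pi$ from $X$ onto a locally connected
      continuum~$Z$ such that every subcontinuum of~$X$ contains each fibre
      of~$\pi$ that meets its interior.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Let $Z=\{T(x):x\in X\}$, regarded as a subspace of~$2^X$, and let
$\pi(x)=T(x)$. Then $\pi$ is continuous, so $Z$ is a continuum. By
Theorem~\ref{thm.partition} the fibres of~$\pi$ are the classes, and these are
connected. If $U\subseteq X$ is open then so is
$\pi[U]=\{D\in Z:D\cap U\neq\emptyset\}$. The equation in~(2) is
Proposition~\ref{prop.additive}.

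To see that $Z$ is locally connected, let $V$ be an open neighbourhood
of~$\pi(x)$ and put $A=\pi^{-1}[Z\setminus V]$. Then $T(A)=A$, so $x$ is
interior to a continuum $C\subseteq\pi^{-1}[V]$. As $\pi$ is open, $\pi[C]$ is a
connected neighbourhood of $\pi(x)$ inside~$V$. It follows that components of
open subsets of~$Z$ are open. This proves~(2).

Statement (2) implies (1): the function $A\mapsto\pi[A]$ is continuous, and so
is $B\mapsto\pi^{-1}[B]$, because $\pi$ is both open and closed.

Assume (2), let $C$ be a subcontinuum, and let $x\in\Int C$. If
$\pi(x')=\pi(x)$ then $x\in T(x')$, and hence $x'\in C$. Thus (3) holds.

Finally assume (3) and let $A$ be closed. If $\pi(x)\in\pi[A]$, then every
continuum with $x$ in its interior contains the fibre through~$x$ and so
meets~$A$. Hence $x\in T(A)$. If $\pi(x)\notin\pi[A]$, then $\pi(x)$ is interior
to a subcontinuum $K$ of~$Z$ that misses~$\pi[A]$. Since $\pi$ is monotone and
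closed, $\pi^{-1}[K]$ is a continuum, and it witnesses $x\notin T(A)$. This
gives~(2).
\end{proof}

\begin{corollary}
Let $X$ be a continuum for which $T$ is continuous.
\begin{enumerate}
\item For all closed sets $A$ and $B$ we have $T(A\cup B)=T(A)\cup T(B)$.
\item The sets $T(x)$ form a continuous decomposition of~$X$ into continua, and
      the quotient is locally connected.
\item If $X$ is decomposable, then every $T(x)$ has empty interior.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) can be read off from Theorem~\ref{thm.main}(2). If $X$ is
decomposable then it has a proper subcontinuum $C$ with non-empty interior, and
$T(x)\neq X$ for $x\notin C$. So the continuum $Z$ has more than one point, and
therefore no isolated points. As $\pi$ is open, its fibres have empty interior.
\end{proof}

\section{Remarks and Questions}
\label{sec.questions}

\subsection{The role of continuity}

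The identity $q[T_X(A)]=T_Y(q[A])$ holds for every continuum when $A$ belongs
to~$M$ or is a union of fibres of~$q$. It can fail for other closed sets, even
for points.

Let $X$ be the cone over the one-point compactification $D\cup\{\infty\}$ of an
uncountable discrete space, with $D\in M$. Each $f\in\calF$ takes the same
values on the segment over~$d$ as on the segment over~$\infty$, except for
countably many $d\in D$, and these exceptions all lie in~$M$. So $q$ identifies
the segments over $D\setminus M$ with the one over~$\infty$, and $Y$ is the cone
over a convergent sequence. Let $x$ be the midpoint of the segment over some
$d\notin M$. Then $T_X(x)=\{x\}$, whereas $T_Y(q(x))$ is the half of the limit
segment that does not contain the vertex.

\subsection{Two questions}

Everything above is proved directly for Hausdorff continua, with the exception
of Theorem~\ref{thm.partition}. Its proof makes a detour through a metrizable
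space.

\begin{question}
Can the implication `$y\in T(x)$ implies $x\in T(y)$' be derived from the
continuity of~$T$ by an argument in the style of Section~\ref{sec.structure}?
\end{question}

Every locally connected continuum occurs as the space $Z$ of
Theorem~\ref{thm.main}, with $\pi$ the identity. The circle of pseudo-arcs
shows that the circle also occurs with no degenerate fibres.

\begin{question}
Which non-metrizable locally connected continua are quotients, as in
Theorem~\ref{thm.main}, under a map $\pi$ all of whose fibres are
non-degenerate?
\end{question}

\end{document}
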